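\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\bW}{\mathbf W_V}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bk}[2]{\langle #1\,|\,#2\rangle}

\title{An elementary proof of exact flatness beyond the chiral limit
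in Bistritzer--MacDonald Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a simple magic angle, the chiral model of twisted bilayer graphene has two
exactly flat bands.  Huang and Stubbs found a family of nonchiral tunnelling
potentials that preserve these bands at every coupling strength.  Their proof
uses the nodal structure of a chiral zero mode to build two line bundles, and
then computes a Fredholm index by the Riemann--Roch theorem.  We prove their
theorem in full without these tools.  A Wronskian identity shows that the
perturbation, followed by the reduced chiral resolvent, preserves an explicit
subspace.  Inverting the identity plus a compact operator on this subspace
turns chiral zero modes into zero modes of the full Hamiltonian.  The argument
also applies at degenerate magic angles.  As a complement, we reprove the
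converse theorem without theta functions, and we exclude the standard
first-harmonic potential from the family without a Taylor expansion.
\end{abstract}

\section{Introduction}

The Bistritzer--MacDonald (BM) model \cite{BM} is the standard continuum
description of twisted bilayer graphene.  Its Bloch Hamiltonian is
\begin{equation}\label{eq:H}
 H_k(\alpha,\lambda)=
 \begin{pmatrix}
  \lambda W_V&D(\alpha)^*+\bar k\\
  D(\alpha)+k&\lambda W_V
 \end{pmatrix},
\end{equation}
with
\[
 D(\alpha)=
 \begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},
 \qquad
 W_V(z)=\begin{pmatrix}0&V(z)\\ V(-z)&0\end{pmatrix}.
\]
The potential \(U\) couples opposite sublattices of the two layers, \(V\)
couples equal sublattices, and \(1/\alpha\) is proportional to the twist
angle.  Tarnopolsky, Kruchkov and Vishwanath \cite{TKV} discovered that the
chiral model, \(\lambda=0\), has exactly flat bands at certain ``magic''
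values of \(\alpha\).  Zworski asked whether flat bands are impossible once
\(\lambda\neq0\) and \(V\not\equiv0\) \cite[Open Problem~3]{Zworski}.

Huang and Stubbs \cite{HS} showed that they are possible.  Let \(\alpha_*\) be
a simple real magic parameter and let \(p\) be the first component of the zero
mode \(\vec u\) of \(D(\alpha_*)\).  Their theorem says that
\begin{equation}\label{eq:exact}
 \dim\ker H_k(\alpha_*,\lambda)\geq2\qquad(k\in\C,\ \lambda\in\R)
\end{equation}
for every bounded potential \(V(z)=f(z)p(z)\overline{p(-z)}\) with \(f\) real
and suitably symmetric.  They first observe that \(W_V(z)\) exchanges the line
\(\C\vec u(z)\) with its orthogonal complement.  Next they invoke the theorem
of Becker, Humbert and Zworski \cite[Theorem~3]{BHZfine} that \(\vec u\) has
exactly one zero per cell, of order one.  This lets them extend the two
families of lines to smooth line bundles and find their degrees.  The
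Riemann--Roch theorem and the stability of the Fredholm index then give
\eqref{eq:exact}.

Our main contribution is a proof that keeps their first observation and needs
none of the later steps.  The hypothesis on \(\alpha_*\) already provides two
zero modes at every \(k\) when \(\lambda=0\), so there is no need to count
them topologically.  We transport them to nonzero \(\lambda\) by the formula
\begin{equation}\label{eq:formula}
 \Psi=(I+\lambda R_k\bW)^{-1}\Phi,\qquad \Phi\in\ker H_k(\alpha_*,0),
\end{equation}
where \(R_k\) is the reduced resolvent of the chiral Hamiltonian and
\(\bW=\diag(W_V,W_V)\).  That \(\Psi\) is a zero mode follows from the product
rule and the injectivity of \(2D_{\bar z}+k\) on periodic scalar functions.
This works for a dense set of \((k,\lambda)\), and continuity gives the rest.
The proof never asks where \(\vec u\) vanishes, or whether it vanishes at all.

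We also give new arguments for two complementary results of \cite{HS}: no
other potential satisfies \eqref{eq:exact}, and the standard BM potential is
not in the family.  These are not needed for the main theorem.

We now indicate the sources of the ideas we use.  The potentials, the exchange
property and the subspace \(\E\) of Section~\ref{sec:construction} come from
\cite{HS}, where \(\E\) appears as a space of sections of the two line
bundles.  The Wronskian of two zero modes is a familiar tool for detecting
magic angles; see \cite{TKV}, Becker, Embree, Wittsten and Zworski
\cite{BEWZ}, and Popov and Milekhin \cite{PM}.  Here it is applied to the
inhomogeneous equation.  Formula \eqref{eq:formula} has the usual
Lippmann--Schwinger form.  Perturbation theory in \(\lambda\) was carried out
to second order by Becker and Zworski \cite{BZ}, whose paper also contains the
symmetry arguments behind Lemma~\ref{lem:zero-mode}.  For index-theoretic and
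Landau-level descriptions of the chiral bands, see \cite{PM,CDVRQ,SC}.

\subsection{Paper Organization}
Definitions and statements are collected in Section~\ref{sec:model}.  The main
theorem is proved in Section~\ref{sec:construction}, and the two complementary
results in Section~\ref{sec:converse}.  Section~\ref{sec:discussion} treats
degenerate magic angles.

\section{Model and main results}\label{sec:model}

Our conventions are those of \cite{HS,Zworski}.  Write \(z=x+\ii y\) and
\(\ip zw=\operatorname{Re}(z\bar w)\), and put
\[
 D_{\bar z}=-\tfrac{\ii}2(\partial_x+\ii\partial_y),\quad
 D_z=-\tfrac{\ii}2(\partial_x-\ii\partial_y),\quad
 \omega=\ee^{2\pi\ii/3},\quad \Lambda=\Z\oplus\omega\Z,\quad K=\tfrac{4\pi}3 .
\]
The reciprocal lattice \(\Lambda^*\) consists of the \(G\in\C\) with
\(\ip\gamma G\in2\pi\Z\) for all \(\gamma\in\Lambda\).  The character
\(\chi(\gamma)=\ee^{\ii\ip\gamma K}\) is given by
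\(\chi(m+n\omega)=\omega^{-m-n}\), so that \(\chi^3=1\) and
\(\chi(\omega\gamma)=\chi(\bar\gamma)=\chi(\gamma)\).  The symmetry conditions
on the potentials are
\begin{align}
 U(z+\gamma)&=\chi(\gamma)U(z),&U(\omega z)&=\omega U(z),&
 \overline{U(\bar z)}&=-U(-z),\label{eq:Usym}\\
 V(z+\gamma)&=\chi(\gamma)V(z),&V(\omega z)&=V(z),&
 V(\bar z)&=V(z)=\overline{V(-z)},\label{eq:Vsym}
\end{align}
for \(\gamma\in\Lambda\).  Throughout, \(U\not\equiv0\) is real analytic and
satisfies \eqref{eq:Usym}.  A potential \(V\in L^\infty(\C)\) is
\emph{admissible} if \eqref{eq:Vsym} holds almost everywhere.  The standard
potentials are
\begin{equation}\label{eq:BM}
 U_{\rm BM}(z)=-\ii K\sum_{\ell=0}^2\omega^\ell\ee^{\ii\ip z{\omega^\ell K}},
 \qquad
 V_{\rm BM}(z)=\sum_{\ell=0}^2\ee^{\ii\ip z{\omega^\ell K}}.
\end{equation}

Let \(L^2_0\) be the space of \(g\in L^2_{\rm loc}(\C;\C^2)\) such that
\[
 g(z+\gamma)=T_\gamma g(z),\qquad
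 T_\gamma=\diag\bigl(\chi(\gamma)^{-1},\chi(\gamma)\bigr)\in SU(2),
\]
with inner product \(\bk gh=\int_{\C/\Lambda}g^*h\,dx\,dy\), and let
\(H^1_0=L^2_0\cap H^1_{\rm loc}\).  The operator \eqref{eq:H} acts in
\(\mathscr H_0=L^2_0\oplus L^2_0\) with domain
\(\mathscr D_0=H^1_0\oplus H^1_0\).  For admissible \(V\) and real \(\lambda\)
it is a bounded Hermitian perturbation of a free Dirac operator on the torus,
and so it is self-adjoint with compact resolvent.

A real number \(\alpha_*\) is a \emph{simple magic parameter} if
\(\dim\ker_{L^2_0}(D(\alpha_*)+k)=1\) for all \(k\in\C\).  Such a parameter
exists for \(U_{\rm BM}\) by \cite{WL,BHZint}.  We fix one, abbreviate
\(D=D(\alpha_*)\) and \(H^0_k=H_k(\alpha_*,0)\), choose unit vectors
\(\vec u_k\in\ker(D+k)\), and write \(\vec u=\vec u_0=(p,q)^T\).

The proofs rely on two textbook facts.  First, solutions of an elliptic system
with real-analytic coefficients are real analytic; thus each component of a
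zero mode of \(D+k\) is either identically zero or nonzero almost everywhere.
Second, if \(N\) is a compact operator, then \(I+\lambda N\) is invertible for
all \(\lambda\in\C\) outside a set with no finite accumulation point
\cite[Theorem~VI.15]{RS}.

\begin{lemma}[Symmetries of the chiral zero modes]\label{lem:zero-mode}
Let \((\mathscr Qg)(z)=\overline{g(-z)}\).
\begin{enumerate}
\item The space \(\mathcal Z_k=\ker H^0_k\) has the orthonormal basis
\((\vec u_k,0)\), \((0,\mathscr Q\vec u_k)\).
\item We have \(p\neq0\) almost everywhere, and there are constants
\(\eps=\pm1\) and \(|\sigma|=|\rho|=1\) with
\begin{equation}\label{eq:p-sym}
 q(z)=\eps\ii p(-z),\qquad p(\omega z)=\sigma p(z),\qquad
 \overline{p(-\bar z)}=\rho p(z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \(\mathscr Q(D+k)\mathscr Q=D^*+\bar k\).  For (2), the
maps
\begin{equation}\label{eq:S}
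 S_1g=\begin{pmatrix}-\ii g_2(-z)\\ \ii g_1(-z)\end{pmatrix},\qquad
 S_2g=g(\omega z),\qquad
 S_3g=\begin{pmatrix}\overline{g_1(-\bar z)}\\[2pt]
 -\overline{g_2(-\bar z)}\end{pmatrix}
\end{equation}
are isometries of \(L^2_0\), and \eqref{eq:Usym} gives \(DS_1=-S_1D\),
\(DS_2=\bar\omega S_2D\) and \(DS_3=S_3D\).  Each therefore multiplies
\(\vec u\) by a constant of modulus one.  For \(S_1\) the constant is \(\pm1\),
because \(S_1^2=I\).  This proves \eqref{eq:p-sym}.  Its first identity shows
that \(p\not\equiv0\), so \(p\neq0\) almost everywhere.
\end{proof}

\begin{definition}
Put \(V_0(z)=p(z)\overline{p(-z)}\).  The class \(\mathcal F_{\rm sym}\)
consists of the measurable \(f:\C\to\R\) for which \(fV_0\) is essentially
bounded and, almost everywhere,
\[
 f(z+\gamma)=f(\omega z)=f(\bar z)=f(-z)=f(z)\qquad(\gamma\in\Lambda).
\]
\end{definition}

The main theorem of \cite{HS} is the following.

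\begin{theorem}[Exact flat bands; Huang--Stubbs]\label{thm:exact}
Let \(f\in\mathcal F_{\rm sym}\) and \(V=fV_0\).  Then \(V\) is admissible,
\(V\not\equiv0\) whenever \(f\not\equiv0\), and
\[
 \dim\ker_{\mathscr H_0}H_k(\alpha_*,\lambda)\geq2
 \qquad(k\in\C,\ \lambda\in\R).
\]
\end{theorem}

For the converse, set \(a_V(k)=\bk{\vec u_k}{W_V\vec u_k}\).  The
\emph{invertibility criterion} of \cite{HS} is the condition
\(a_V\not\equiv0\).

\begin{theorem}[Characterization; Huang--Stubbs]\label{thm:converse}
For admissible \(V\), the following are equivalent:
\textup{(i)}~\(V=fV_0\) with \(f\in\mathcal F_{\rm sym}\);
\textup{(ii)}~\eqref{eq:exact} holds; \textup{(iii)}~\(a_V\equiv0\).
Moreover, if \(a_V(k_0)\neq0\), then \(H_{k_0}(\alpha_*,\lambda)\) is
invertible for all real \(\lambda\) outside a set with no finite accumulation
point.
\end{theorem}

\begin{proposition}[The standard potentials; Huang--Stubbs]\label{prop:BM}
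If \(U=U_{\rm BM}\), then \(V_{\rm BM}\) is not of the form \(fV_0\) with
\(f\) real.  Hence it satisfies the invertibility criterion.
\end{proposition}

\section{Exact flat bands from a Wronskian identity}\label{sec:construction}

Fix \(V=fV_0\) with \(f\in\mathcal F_{\rm sym}\).  We begin with
admissibility.  Translation by \(\gamma\) multiplies \(V_0\) by
\(\chi(\gamma)^{-2}=\chi(\gamma)\), and \(V_0(-z)=\overline{V_0(z)}\) by
definition.  By \eqref{eq:p-sym}, the substitutions \(z\mapsto\omega z\) and
\(z\mapsto\bar z\) multiply \(V_0\) by \(|\sigma|^2=1\) and \(|\rho|^2=1\).
Thus \(V_0\) satisfies \eqref{eq:Vsym}, and so does \(V\).  Since \(V_0\neq0\)
almost everywhere, \(f\not\equiv0\) implies \(V\not\equiv0\).

Let \(\Pi(z)\) be the orthogonal projection of \(\C^2\) onto \(\C\vec u(z)\).
Multiplication by \(\diag(\Pi,I-\Pi)\) is an orthogonal projection of
\(\mathscr H_0\).  As \(\vec u\neq0\) almost everywhere, its range and kernel
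are
\begin{align*}
 \E&=\{(g,h)\in\mathscr H_0:\ \det(\vec u,g)=0,\ \ \vec u^{\,*}h=0\ \text{a.e.}\},\\
 \E^\perp&=\{(g,h)\in\mathscr H_0:\ \vec u^{\,*}g=0,\ \ \det(\vec u,h)=0\ \text{a.e.}\}.
\end{align*}

\begin{lemma}[Two properties of \(\E\)]\label{lem:key}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] \(\bW\E\subset\E^\perp\).
\item[\textup{(b)}] If \(k\notin\Lambda^*\), \(\Psi\in\mathscr D_0\) and
\(H^0_k\Psi\in\E^\perp\), then \(\Psi\in\E\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since \(\bar pq=\eps\ii\overline{V_0}\), any admissible potential satisfies
\begin{equation}\label{eq:uWu}
 \vec u^{\,*}W_V\vec u=2\operatorname{Re}(V\bar pq)
 =-2\eps\operatorname{Im}\bigl(V\overline{V_0}\bigr),
\end{equation}
and this vanishes for \(V=fV_0\).  In an orthonormal basis of \(\C^2\) that
starts with \(\vec u(z)/|\vec u(z)|\), the first diagonal entry of \(W_V(z)\)
is therefore zero.  So is the second, because the trace is zero.  Hence
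\(W_V(z)\) maps each of the two basis lines into the other.

(b) Write \(D=2D_{\bar z}+A(z)\), where \(\operatorname{tr}A=0\).  The equation
\(D\vec u=0\) and its conjugate transpose read \(2D_{\bar z}\vec u=-A\vec u\)
and \(2D_z\vec u^{\,*}=\vec u^{\,*}A^*\).  Also
\(-\det(A\vec u,g)=\det(\vec u,Ag)\), since \(A\) is traceless.  For
\(\Psi=(g,h)\), the product rule now gives
\begin{equation}\label{eq:wronskian}
 \begin{aligned}
 (2D_{\bar z}+k)\det(\vec u,g)&=\det\bigl(\vec u,(D+k)g\bigr),\\
 (2D_z+\bar k)(\vec u^{\,*}h)&=\vec u^{\,*}(D^*+\bar k)h.
 \end{aligned}
\end{equation}
The hypothesis \(H^0_k\Psi=((D^*+\bar k)h,(D+k)g)\in\E^\perp\) says that both
right-hand sides vanish.  The scalar functions \(\det(\vec u,g)\) and
\(\vec u^{\,*}h\) are \(\Lambda\)-periodic, because \(T_\gamma\in SU(2)\).  The
operators on the left multiply the Fourier mode \(\ee^{\ii\ip zG}\),
\(G\in\Lambda^*\), by \(G+k\neq0\) and by its conjugate.  Both scalar functions
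are thus zero, that is, \(\Psi\in\E\).
\end{proof}

Let \(P_k\) be the orthogonal projection onto \(\mathcal Z_k\).  Let \(R_k\) be
the inverse of \(H^0_k\) on \(\mathcal Z_k^\perp\), extended by zero on
\(\mathcal Z_k\).  It is compact, it takes values in \(\mathscr D_0\), and
\(H^0_kR_k=I-P_k\).

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let \(k\notin\Lambda^*\).  By (b), \(\mathcal Z_k\subset\E\), so \(P_k\)
vanishes on \(\E^\perp\).  By (a), it follows that
\begin{equation}\label{eq:solve}
 H^0_k(R_k\bW\Psi)=\bW\Psi\in\E^\perp\qquad(\Psi\in\E).
\end{equation}
By (b) again, the compact operator \(R_k\bW\) maps \(\E\) into itself.  For all
but countably many \(\lambda\), the operator \(I+\lambda R_k\bW\) is then
invertible on \(\E\), so the vectors \(\Psi\in\E\) with
\[
 \Psi+\lambda R_k\bW\Psi\in\mathcal Z_k
\]
form a two-dimensional space.  Each such \(\Psi\) lies in \(\mathscr D_0\).
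Applying \(H^0_k\) and using \eqref{eq:solve}, we get
\(H^0_k\Psi+\lambda\bW\Psi=0\).  This proves the inequality for a dense set of
\((k,\lambda)\in\C\times\R\).

For arbitrary \((k,\lambda)\), let \(\delta>0\) be the least modulus of a
nonzero eigenvalue of \(H=H_k(\alpha_*,\lambda)\).  Choose \((k',\lambda')\) in
the dense set so that \(H'=H_{k'}(\alpha_*,\lambda')\) satisfies
\(\|H-H'\|<\delta\).  If \(\Psi\in\ker H'\) is orthogonal to \(\ker H\), then
\(\delta\|\Psi\|\leq\|H\Psi\|=\|(H-H')\Psi\|\), which forces \(\Psi=0\).  Hence
\(\dim\ker H\geq\dim\ker H'\geq2\).
\end{proof}

\begin{remark}
For any admissible \(V\), applying \(R_k\) and \(P_k\) to the equation
\(H_k(\alpha_*,\lambda)\Psi=0\) gives
\begin{equation}\label{eq:LS}
 (I+\lambda R_k\bW)\Psi=P_k\Psi,\qquad \lambda P_k\bW\Psi=0.
\end{equation}
So for \(V=fV_0\), whenever \(I+\lambda R_k\bW\) is invertible on
\(\mathscr H_0\), the kernel has dimension exactly two and \eqref{eq:formula}
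describes all of it.
\end{remark}

\section{Invertibility criterion and the converse}\label{sec:converse}

In \cite{HS}, the implication (iii)\(\Rightarrow\)(i) is obtained by expressing
\(\vec u_k\) through a Jacobi theta function and computing the Fourier
coefficients of its weighted squared modulus.  We use only holomorphy in \(k\).
The polarization step below is the standard argument that an operator is
determined by its Berezin symbol \cite{Berezin}.

\begin{lemma}[The averages \(a_V(k)\) detect the family]\label{lem:polar}
If \(V\) is admissible and \(a_V\equiv0\), then \(V=fV_0\) for some
\(f\in\mathcal F_{\rm sym}\).
\end{lemma}

\begin{proof}
Put \(\Phi_k=(\vec u_k,0)\) and \(J(g,h)=(0,g)\), so that
\((H^0_0+kJ)\Phi_k=0\).  Applying \(R_0\) gives
\[
 (I+kR_0J)\Phi_k=P_0\Phi_k\in\C\Phi_0 .
\]
The set \(\Omega\ni0\) on which \(I+kR_0J\) is invertible has a closed discrete
complement in \(\C\), and so is connected.  For \(k\in\Omega\), the vector
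\(\Phi_k\) is a nonzero multiple of \(F(k)=(I+kR_0J)^{-1}\Phi_0\), which is
holomorphic in \(k\).  By hypothesis \(\bk{F(k)}{\bW F(k)}=0\).  Expand this at
\(0\) in powers of \(k\) and \(\bar k\).  The terms free of \(\bar k\) give
\(\bk{\Phi_0}{\bW F(k)}=0\) near \(0\), and hence on \(\Omega\).  Thus
\(\bk{\vec u}{W_V\vec u_k}=0\) for all \(k\in\Omega\).

Choose \(k\notin\Lambda^*\) with \(k+\Lambda^*\subset\Omega\); this excludes
only countably many values.  For \(G\in\Lambda^*\), simplicity makes
\(\vec u_{k+G}\) a nonzero multiple of \(\ee^{-\ii\ip zG}\vec u_k\).  All
Fourier coefficients of the periodic function \(\vec u^{\,*}W_V\vec u_k\)
therefore vanish.  By Lemma~\ref{lem:key}(b), which does not involve \(V\), the
vector \(\vec u_k(z)\) is almost everywhere a multiple of \(\vec u(z)\), and by
analyticity a nonzero one.  Hence \(\vec u^{\,*}W_V\vec u=0\) almost
everywhere.  By \eqref{eq:uWu}, \(f=V/V_0\) is real, and \eqref{eq:Vsym} for
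\(V\) and \(V_0\) gives \(f\in\mathcal F_{\rm sym}\).
\end{proof}

The rest of the characterization is first-order perturbation theory, as in
\cite{BZ,HS}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:exact} gives (i)\(\Rightarrow\)(ii), and Lemma~\ref{lem:polar}
gives (iii)\(\Rightarrow\)(i).  It remains to prove the final assertion, which
implies (ii)\(\Rightarrow\)(iii).  Let \(k=k_0\).  Since \(\mathscr Q\) is
antiunitary and commutes with \(W_V\), Lemma~\ref{lem:zero-mode}(1) gives
\(P_k\bW P_k=a_V(k)P_k\).  If \(\lambda\neq0\) and \(\Psi\) is a unit vector in
\(\ker H_k(\alpha_*,\lambda)\), then \eqref{eq:LS} yields
\[
 \Psi-P_k\Psi=O(|\lambda|),\qquad
 a_V(k)P_k\Psi=P_k\bW(P_k\Psi-\Psi)=O(|\lambda|).
\]
As \(a_V(k)\neq0\), these estimates contradict \(\|\Psi\|=1\) for small
\(\lambda\).  So \(B=H_k(\alpha_*,\lambda_0)\) is invertible for some real
\(\lambda_0\).  The assertion follows because
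\(H_k(\alpha_*,\lambda)=(I+(\lambda-\lambda_0)\bW B^{-1})B\) and \(\bW B^{-1}\)
is compact.
\end{proof}

For the standard potentials, we replace the seventh-order Taylor expansion of
\cite{HS} by the equality of two mixed derivatives at a point of the real axis.

\begin{proof}[Proof of Proposition~\ref{prop:BM}]
Write \(V=V_{\rm BM}\).  From \eqref{eq:BM},
\[
 U(z)=-2\partial_{\bar z}V,\qquad U(-z)=2\partial_{\bar z}\overline V,\qquad
 \Delta V=-K^2V .
\]
The equation \(D\vec u=0\) expresses \(\partial_y\vec u\) through
\(\partial_x\vec u\) and \(\vec u\).  If \(\vec u\) vanished on the real axis,
so would all its derivatives, contrary to analyticity.  We may therefore fix
\(x_0\in\R\setminus\frac12\Z\) with \(\vec u(x_0)\neq0\).  On the real axis we
have \(|p|=|q|\) by \eqref{eq:p-sym}, and
\(V=\ee^{\ii Kx}+2\ee^{-\ii Kx/2}\neq0\).  Write \(V=m\ee^{\ii\theta}\) near
\(x_0\), with \(m>0\) and \(\theta\) real.  On the axis,
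\(m^2=5+4\cos2\pi x\) and \(m^2\theta_x=K(\cos2\pi x-1)\), so
\begin{equation}\label{eq:nonzero}
 m_x\theta_x\neq0\quad\text{at }x_0 .
\end{equation}

Suppose that \(V=fV_0\) with \(f\) real, and set \(r=q/p\) near \(x_0\).  By
\eqref{eq:uWu}, \(\operatorname{Re}(Vr)=0\).  Hence
\(r=\pm\ii\ee^{\tau-\ii\theta}\) with \(\tau\) smooth and real; put
\(\beta=\pm\alpha_*\) with the same sign.  The equation \(D\vec u=0\) gives
\(\partial_{\bar z}r=-\ii\alpha_*(\partial_{\bar z}\overline V
+r^2\partial_{\bar z}V)\).  Dividing by \(r\), we obtain
\[
 \partial_{\bar z}\tau=s\,\partial_{\bar z}m+\ii b\,\partial_{\bar z}\theta,
 \qquad s=2\beta\sinh\tau,\quad b=1+2\beta m\cosh\tau ,
\]
that is, \(\tau_x=sm_x-b\theta_y\) and \(\tau_y=sm_y+b\theta_x\).  On the real
axis \(\tau=0\), and \(m_y=\theta_y=0\) because \(V(\bar z)=V(z)\).  At \(x_0\),
therefore,
\[
 \partial_y\tau_x=2\beta b\,m_x\theta_x-b\theta_{yy},\qquad
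 \partial_x\tau_y=2\beta m_x\theta_x+b\theta_{xx},\qquad b=1+2\beta m .
\]
Equating the two derivatives gives \(b\Delta\theta=4\beta^2m\,m_x\theta_x\).
On the other hand \(\operatorname{Im}(\Delta V/V)=0\), which at \(x_0\) reads
\(m\Delta\theta=-2m_x\theta_x\).  Eliminating \(\Delta\theta\) leaves
\[
 \bigl((1+\beta m)^2+(\beta m)^2\bigr)\,m_x\theta_x=0,
\]
contradicting \eqref{eq:nonzero}.  The invertibility criterion now follows from
Lemma~\ref{lem:polar}.
\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

The proof of the kernel inequality in Section~\ref{sec:construction} uses only
a nontrivial solution of \(D\vec u=0\) with \(\vec u^{\,*}W_V\vec u=0\), and it
transports all the chiral zero modes, however many there are.  It therefore
applies beyond simple magic parameters.  Suppose that \(\alpha\) is real and
\(\dim\ker(D(\alpha)+k)\geq n\geq1\) for all \(k\).  Take an orthonormal basis
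\((p_j,q_j)^T\) of \(\ker D(\alpha)\) and set
\[
 V=\ii\sum_jp_j\overline{q_j}.
\]
This real-analytic function does not depend on the basis.  The maps
\eqref{eq:S} send one such basis to another, which gives
\(V(z)=\overline{V(-z)}=V(\omega z)=\overline{V(-\bar z)}\).  Translation
multiplies \(V\) by \(\chi^{-2}=\chi\), so \(V\) is admissible.  By
\eqref{eq:wronskian}, every basis vector is pointwise parallel to a fixed zero
mode with momentum outside \(\Lambda^*\).  Hence
\(V=\ii c\,p_1\overline{q_1}\) almost everywhere, with a real function
\(c\geq1\), and \(\vec u=(p_1,q_1)^T\) satisfies
\(\vec u^{\,*}W_V\vec u=2\operatorname{Re}(V\overline{p_1}q_1)=0\).  If one of
\(p_1,q_1\) vanished identically, the other would be a bounded entire function,
hence constant, and hence zero by the boundary condition.  Thus
\(V\not\equiv0\), and the argument of Section~\ref{sec:construction} gives
\[
 \dim\ker H_k(\alpha,\lambda)\geq2n\qquad(k\in\C,\ \lambda\in\R).
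\]
Every real magic parameter, of any multiplicity, thus yields a counterexample
to \cite[Open Problem~3]{Zworski}.

The method starts from a flat band at \(\lambda=0\) and follows it through all
couplings.  It does not address two questions raised in \cite{HS}: which flat
bands occur at nonmagic values of \(\alpha\), and whether the standard BM model
can have a flat band at an isolated nonzero coupling.

\end{document}
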